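\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\I}{Im}

\title[Slow collision of two opposite solitons]{A short proof that the slow collision of two opposite NLS solitons is almost elastic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

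\begin{abstract}
We consider two stable solitons with equal masses and opposite phases for a one-dimensional Schr\"odinger equation with polynomial nonlinearity. Moutinho proved that if they collide at a small speed $v$, then the change of speed and the remainder, in energy and weighted norms, are $O(v^k)$ for every $k$. We give a short, self-contained proof. The approximate solutions come from a formal contraction in which only the leading force is computed. A single linear estimate, without modulation, then gives the existence and uniqueness of the two-soliton and controls it through the collision.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
 iu_t+u_{xx}+f(u)=0,\qquad f(u)=F'(|u|^2)u,\qquad (t,x)\in\R^2,
\end{equation}
where $F$ is a real polynomial with
\begin{equation}\tag{H1}\label{H1}
 F(0)=F'(0)=0.
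\end{equation}
The cubic equation is integrable \cite{ZS}, but no such structure is available in general, for instance in the cubic-quintic case. Equation \eqref{NLS} is locally well posed in $H^1(\R)$, and a solution continues as long as its $H^1$ norm is bounded. Oddness and membership in the Schwartz class are preserved, and so are the mass $\norm{u}_{L^2}^2$ and the energy
\[
 E(u)=\frac12\int_\R |u_x|^2-F(|u|^2)\,dx;
\]
see \cite[Chapter 3]{Tao}.

Fix $\omega>0$. By \cite[Theorem 5]{BL}, the equation $\phi_\omega''-\omega\phi_\omega+f(\phi_\omega)=0$ has a positive even solution in $H^1$ exactly when
\begin{equation}\tag{H2}\label{H2}
 F(y^2)-\omega y^2\ \text{ has a smallest positive zero, and has positive derivative there.}
\end{equation}
This solution is unique and depends smoothly on $\omega$. We also assume the stability condition
\begin{equation}\tag{H3}\label{H3}
 \frac{d}{d\omega}\norm{\phi_\omega}_{L^2}^2>0 .
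\end{equation}
The solitary wave with velocity $\beta$ is
\[
 S_\beta(t,x)=e^{i(\omega t+\frac{\beta x}{2}-\frac{\beta^2t}{4})}\phi_\omega(x-\beta t).
\]
Our aim is to prove the following form of the main theorem of Moutinho \cite{Mo}. As in that paper, the pure two-soliton is prescribed at $t=+\infty$ and followed backward in time.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H3}. For every integer $k\ge1$ there is $\delta_k>0$ such that the following holds for $0<v<\delta_k$ and $v_1\in\R$. Exactly one solution $u$ of \eqref{NLS} satisfies, for some $c>0$,
\begin{equation}\label{pure}
 \lim_{t\to+\infty}e^{ct}\norm{u(t)-S_{v_1+v}(t)+S_{v_1-v}(t)}_{H^1}=0 .
\end{equation}
This solution is global. There are $C^1$ functions $\gamma,\zeta$ such that the remainder
\[
 r(t,x)=e^{-i(\frac{v_1x}{2}+\frac{v_1^2t}{4})}u(t,x+v_1t)
 -e^{i\gamma(t)}\Big[e^{-\frac{ivx}{2}}\phi_\omega(x-\zeta(t))-e^{\frac{ivx}{2}}\phi_\omega(x+\zeta(t))\Big]
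\]
satisfies
\begin{equation}\label{elastic}
 \norm{r(t)}_{H^1}+\Big|\dot\gamma(t)-\omega+\frac{v^2}{4}\Big|+|\dot\zeta(t)+v|<v^k
 \qquad\text{for all } t\le-\frac{4k|\ln v|}{\sqrt\omega\,v}.
\end{equation}
Moreover, for every $l\in\mathbb N$ there is $\delta_{k,l}\in(0,\delta_k)$ such that, if $v<\delta_{k,l}$, then
\begin{equation}\label{weighted}
 \norm{(1+|x|^l)\,r(t)}_{L^2}<v^k
 \qquad\text{for }\ -\frac{|\ln v|^{3/2}}{v}\le t\le-\frac{4k|\ln v|}{\sqrt\omega\,v}.
\end{equation}
\end{theorem}

\begin{remark}
For small $v$, the interval in \eqref{weighted} contains the interval $[-2|\ln v|^{4/3}/v,\,-|\ln v|^{4/3}/v]$ used in \cite{Mo}. We have written $r$ in the frame of the center of mass. The estimates for $v_1\ne0$ in \cite{Mo} are likewise Galilean images of those for $v_1=0$. On the interval of \cite{Mo} one may also center the weight at the origin of the original frame, if $\delta_{k,l}$ is allowed to depend on $v_1$. This costs a factor $(1+|v_1t|)^l$, which is absorbed by increasing $k$, since $\gamma$ and $\zeta$ are determined by conditions that do not involve $k$.
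\end{remark}

Collisions of solitons for \eqref{NLS} have been studied in several regimes. Perelman \cite{Pe} treated a large soliton meeting a small one. Holmer and Lin \cite{HL} derived the effective dynamics of two distant solitons of equal mass for the cubic equation. For the quartic gKdV equation, Martel and Merle \cite{MM11} showed that the collision of nearly equal solitons is inelastic. Elasticity to all orders was obtained by Moutinho for kinks of the $\phi^6$ model \cite{Mo2,Mo3}, and then for \eqref{NLS} in \cite{Mo}.

We keep the plan of \cite{Mo}: an approximate solution, an energy estimate, and the monotonicity of the momentum on a half-line. Several other ingredients also have a history.
\begin{itemize}
\item Profiles that depend on the soliton parameters, and are corrected together with the equations for those parameters, were used by Krieger, Martel and Rapha\"el \cite{KMR}. This is a form of the classical iteration for slow manifolds; see \cite{BK}.
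\item The correction of the energy by a localized momentum comes from \cite{MMT,MM06}, and so does the construction of multi-solitons from data at large times.
\item Uniqueness through estimates with polynomial loss appears in \cite{CF,CJ}. The appendix of \cite{Mo}, following \cite{CJ}, estimates the neutral directions without modulation for large positive times.
\end{itemize}
Apart from the Cauchy theory and the classical properties of one soliton recalled in Section \ref{back}, we quote no results.

\begin{notation}
We write $\ip{g,h}=\Ree\int_\R g\bar h$ and $\norm{\cdot}=\norm{\cdot}_{H^1(\R)}$. For a real number $s$, we set $\ip{s}=1+|s|$ and $s^+=\max(s,0)$. The real-linear differential of $f$ is the symmetric map
\[
 f'(u)h=F'(|u|^2)h+2F''(|u|^2)\Ree(\bar uh)\,u .
\]
Implicit constants may depend on $F$, $\omega$ and on fixed integers such as $k,l,n$. They do not depend on $v$ or on time, and $v$ is always small in terms of them.
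\end{notation}

\subsection{Summary of the proof}
In Section \ref{approx} we assign each monomial of the nonlinearity to the soliton that supplies most of its factors. This gives an exact equation for one profile, which we regard as a function of the position $a$ and the momentum $p$ of the soliton. Differentiation along the motion gains a factor $|p|+e^{-a}$, and so does every nonlinear or interaction term. Inverting one fixed operator therefore improves the error indefinitely. One solvability condition determines the force, and the other follows from the conservation of mass. This replaces the expansions in exponentials, the parity bookkeeping and the linearized differential systems of \cite{Mo}.

Since the error is an arbitrary power of $v$, the stability estimate may lose a fixed power of $v$. In Section \ref{energy} we prove such an estimate for the linearized equation, on an interval that contains both the collision and $t=+\infty$. It gives existence, uniqueness, closeness to the approximate solution and weighted bounds.

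In Section \ref{orbital} we extend the right half of the solution by zero, which reduces its later behavior to the stability of one soliton. Section \ref{final} concludes the proof.

\section{Background}\label{back}

By Galilean invariance we may take $v_1=0$. Replacing $u$ by $u(t/\omega,x/\sqrt\omega)$, $F$ by $F/\omega$ and $v$ by $v/\sqrt\omega$, we may take $\omega=1$. The bounds obtained in Section \ref{final} have enough room to absorb this rescaling. Put
\[
 \phi=\phi_1,\qquad m=\norm{\phi}_{L^2}^2,\qquad L=-\partial_y^2+1-f'(\phi),\qquad
 \Xi=\{i\phi,\ \phi',\ \partial_\omega\phi,\ iy\phi\}.
\]
We have $\phi\simeq e^{-|y|}$. All derivatives of $\phi$ are $O(e^{-|y|})$, while $\partial_\omega\phi$ and its derivatives are $O(\ip{y}e^{-|y|})$. From $\phi=\frac12e^{-|\cdot|}*f(\phi)$ we get
\begin{equation}\label{tail}
 |\phi(y)-Ae^{-y}|\lesssim e^{-2y}\quad(y\in\R),\qquad A=\frac12\int_\R e^{-y}f(\phi)\,dy>0 .
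\end{equation}
The operator $L$ is self-adjoint with essential spectrum $[1,\infty)$, and
\begin{equation}\label{kernel}
 \ker L=\operatorname{span}_\R\{i\phi,\phi'\},\qquad L\partial_\omega\phi=-\phi,\qquad L(iy\phi)=-2i\phi'.
\end{equation}
Condition \eqref{H3} says that $\ip{\phi,\partial_\omega\phi}>0$. It implies the classical inequality \cite{W85,W86,GSS}
\begin{equation}\label{weinstein}
 \ip{Lh,h}\gtrsim\norm{h}^2\qquad\text{if } \ip{h,\phi}=\ip{h,i\phi}=\ip{h,\phi'}=0 .
\end{equation}
Let $L^{-1}$ be the inverse of $L$ on $(\ker L)^\perp$, and let $d(h)=\inf_{\gamma,\zeta}\norm{h-e^{i\gamma}\phi(\cdot-\zeta)}$. We record three standard consequences.

\begin{lemma}\label{one}
\begin{enumerate}
\item[(i)] For $h\in H^1$, we have $\ip{Lh,h}+C\sum_{\xi\in\Xi}\ip{h,i\xi}^2\gtrsim\norm{h}^2$.
\item[(ii)] If $\norm{h}_{L^2}^2=m$ and $d(h)$ is small, then $E(h)-E(\phi)\simeq d(h)^2$.
\item[(iii)] For $0<\nu<1$ and $j\ge0$, the operator $L^{-1}$ is bounded for the norm $\max_{j'\le j}\norm{e^{\nu|y|}\partial_y^{j'}g}_{L^\infty}$.
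\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $h=h_0+c_1\phi+c_2i\phi+c_3\phi'$ with $h_0$ as in \eqref{weinstein}. Then $|c_1|\lesssim|\ip{h,\phi}|$ and $\ip{Lh,h}+Cc_1^2\gtrsim\norm{h_0}^2$. Pairing $h$ with $i\partial_\omega\phi$ and $y\phi$ controls $c_2$ and $c_3$.

(ii) After a translation and a phase shift, $h=\phi+\varepsilon$ with $\varepsilon\perp\ker L$ and $\norm\varepsilon\simeq d(h)$. The mass constraint gives $\ip{\varepsilon,\phi}=O(\norm\varepsilon^2)$ and $E(h)-E(\phi)=\frac12\ip{L\varepsilon,\varepsilon}+O(\norm\varepsilon^3)$. Now use \eqref{weinstein}.

(iii) The function $q=L^{-1}g$ satisfies $\norm{q}\lesssim\norm{g}_{L^2}$ and $q=\frac12e^{-|\cdot|}*(g+f'(\phi)q)$, where $f'(\phi)=O(e^{-2|y|})$. This bounds $q$ and $q'$. The equation $Lq=g$ bounds the higher derivatives.
\end{proof}

\section{Approximate solutions}\label{approx}

\subsection{The equation for the profile}
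Let $(a,p)$ range over $\Omega=(0,\infty)\times(-1,1)$. For a function $g(y)$, which may also depend on $(a,p)$, define
\[
 g_\pm(x)=e^{ip(\pm x-a)}g(\pm x-a),\qquad \tilde g(y)=e^{-2ip(y+a)}g(-y-2a).
\]
Thus $g_-=(\tilde g)_+$.

Expand $f(z_1-z_2)$ into monomials in $z_1,\bar z_1,z_2,\bar z_2$. Each has odd degree at least three, so one of the two indices occurs in a strict majority of its factors. Let $f(z_1)+G(z_1,z_2)$ be the sum of the monomials in which this index is $1$. Since $f$ is odd,
\begin{equation}\label{split}
 f(z_1-z_2)=f(z_1)+G(z_1,z_2)-f(z_2)-G(z_2,z_1).
\end{equation}
Every monomial of $G$ has at least two factors of index $1$ and at least one of index $2$. The part of $G$ that is linear in $z_2$ is $-f'(z_1)z_2$. Also $G(e^{i\theta}z_1,e^{i\theta}z_2)=e^{i\theta}G(z_1,z_2)$.

We look for a profile $Q(a,p,y)$ and real functions $b(a,p)$, $\lambda(a,p)$. Along a solution of
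\begin{equation}\label{flow}
 \dot a=2p,\qquad \dot p=b(a,p),\qquad \dot\theta=1+p^2+\lambda(a,p),
\end{equation}
the approximate solution will be the odd function
\[
 W=e^{i\theta}(Q_+-Q_-).
\]
Set $D=2p\,\partial_a+b\,\partial_p$. The chain rule gives
\begin{equation}\label{chain}
 (i\partial_t+\partial_x^2-p^2)g_\pm=(iDg+g_{yy}-byg)_\pm .
\end{equation}
Together with \eqref{split}, this yields
\begin{gather}
 iW_t+W_{xx}+f(W)=e^{i\theta}(R_+-R_-),\label{error}\\
 R:=iDQ+Q_{yy}-Q+f(Q)-(\lambda+by)Q+G(Q,\tilde Q).\notag
\end{gather}
Half of the mass of $W$ is $M=\norm{Q}_{L^2}^2-\ip{Q,\tilde Q}$. Pairing \eqref{error} with $iW$, along the trajectory through any given point of $\Omega$, we obtain
\begin{equation}\label{mass}
 DM=2\ip{R,i(Q-\tilde Q)} .
\end{equation}

\subsection{The iteration}
Put $\rho=|p|+e^{-a}$, so that $\rho\le2$ on $\Omega$.

\begin{definition}
For $n\in\mathbb Z$, the class $\cO^n$ consists of the smooth functions $g(a,p,y)$ on $\Omega\times\R$ such that
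\[
 |\partial_a^{j_1}\partial_p^{j}\partial_y^{j_2}g|\le C_{j_1,j,j_2,\nu}\,\rho^{\,n-j}e^{-\nu(2a+|y|)}
\]
for all $j_1,j,j_2\ge0$ and all $\nu\in(0,1)$. A function of $(a,p)$ alone is said to be in $\cO^n$ if it satisfies these bounds without the factor $e^{-\nu|y|}$.
\end{definition}

Powers of $a$ and $y$ are harmless in these bounds, because $\nu$ can be lowered. The class $\cO^n$ is stable under multiplication by $\phi$ and by $y$, and under $L^{-1}$ by Lemma \ref{one}(iii). Pairing with an element of $\Xi\cup i\Xi$, or multiplying a scalar by such an element, also preserves the order.

\begin{lemma}\label{rules}
Let $Q\in\phi+\cO^0$, $b\in\cO^0$ and $q\in\cO^n$, where $n\ge0$.
\begin{enumerate}
\item[(i)] $\cO^{n_1}\cO^{n_2}\subset\cO^{n_1+n_2+2}$ for all $n_1,n_2$, and $D\cO^n\subset\cO^{n+1}$.
\item[(ii)] $G(Q,\tilde Q)$ and $\ip{Q,\tilde Q}$ belong to $\cO^0$. Replacing $Q$ by $Q+q$ changes them by elements of $\cO^{n+2}$. Also $\ip{q,\tilde Q}\in\cO^{n+2}$.
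\end{enumerate}
\end{lemma}
\begin{proof}
The first inclusion follows from Leibniz's rule and
\begin{equation}\label{gain}
 e^{-4\nu a}\le\rho^2e^{-2(2\nu-1)a}.
\end{equation}
The second follows from the first, since $p\,\cO^n\subset\cO^{n+1}$ and $\partial_p\cO^n\subset\cO^{n-1}$.

For (ii), any derivative containing $\partial_p$ exactly $j$ times is $O(\rho^{-j}e^{-\nu|y|})$ when applied to $Q$. It is $O(\rho^{-j}\ip{y+a}^je^{-\nu|y+2a|})$ when applied to $\tilde Q$. Now
\[
 e^{-\nu|y|}e^{-\nu|y+2a|}\le e^{-2\nu a},\qquad \int_\R e^{-\nu|y|}e^{-\nu|y+2a|}\,dy\lesssim\ip{a}e^{-2\nu a}.
\]
Each monomial of $G(Q,\tilde Q)$ has a second factor $Q$ or $\bar Q$, which supplies the decay in $y$. This proves membership in $\cO^0$. Replacing one factor by $q$ or $\tilde q$ multiplies the bounds by $\rho^ne^{-2\nu a}$, and \eqref{gain} applies again.
\end{proof}

\begin{proposition}\label{profile}
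For every $n\ge1$ there are $Q\in\phi+\cO^0$ and real $b,\lambda\in\cO^0$ such that $R\in\cO^n$. With $\kappa=4A^2/m$, they satisfy
\begin{align}
 \norm{Q-\phi}+|\lambda|+|b|&\lesssim\ip{a}e^{-2a}+\rho e^{-3a/2},\label{size}\\
 |b-\kappa e^{-2a}|&\lesssim\rho e^{-3a/2}.\label{force}
\end{align}
\end{proposition}
\begin{proof}
\textbf{Step 1.} (Induction.) We arrange that both $R$ and $M-m$ lie in $\cO^n$. For $n=0$, take $Q=\phi$ and $b=\lambda=0$. Then $R=G(\phi,\tilde\phi)$ and $M-m=-\ip{\phi,\tilde\phi}$, so Lemma \ref{rules} applies.

Suppose that both lie in $\cO^n$. By \eqref{mass} and Lemma \ref{rules},
\begin{equation}\label{free}
 2\ip{R,i\phi}=D(M-m)-2\ip{R,i(Q-\phi)}+2\ip{R,i\tilde Q}\in\cO^{n+1}.
\end{equation}
Define
\[
 R^\perp=R-\frac{\ip{R,i\phi}}{m}\,i\phi,\qquad \delta b=-\frac2m\ip{R,\phi'},\qquad
 q=L^{-1}(R^\perp-\delta b\,y\phi)+\delta\lambda\,\partial_\omega\phi .
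\]
The argument of $L^{-1}$ is orthogonal to $\ker L$, because $\ip{y\phi,\phi'}=-m/2$. By \eqref{H3}, we can choose the real scalar $\delta\lambda$ so that $2\ip{q,\phi}=m-M$. Then $q,\delta b,\delta\lambda\in\cO^n$, and \eqref{kernel} gives
\[
 Lq+(\delta\lambda+\delta b\,y)\phi=R^\perp .
\]
Replace $(Q,b,\lambda)$ by $(Q+q,b+\delta b,\lambda+\delta\lambda)$. The new error is the sum of $R-R^\perp$, the increment of $G(Q,\tilde Q)$, and
\[
 i(D+\delta b\,\partial_p)q+i\,\delta b\,\partial_pQ+\big[f(Q+q)-f(Q)-f'(\phi)q\big]
 -(\lambda+by)q-(\delta\lambda+\delta b\,y)(Q-\phi+q).
\]
Each of these terms is in $\cO^{n+1}$, by \eqref{free} and Lemma \ref{rules}. The new value of $M$ lies in $M+2\ip{q,\phi}+\cO^{n+2}=m+\cO^{n+2}$. This completes the induction.

\textbf{Step 2.} (The first correction.) All corrections after the first belong to $\cO^1$, so they are $O(\rho e^{-3a/2})$. The first is bounded by a multiple of
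\[
 \norm{G(\phi,\tilde\phi)}_{L^2}+|\ip{\phi,\tilde\phi}|\lesssim\ip{a}e^{-2a},
\]
which proves \eqref{size}. Next, $G(\phi,\tilde\phi)=-f'(\phi)\tilde\phi+O(e^{-4a})$, and \eqref{tail} gives
\[
 \Ree\tilde\phi=Ae^{-y-2a}+O\big(e^{-2y-4a}+|p||y+a|e^{-y-2a}\big).
\]
Since $f'(\phi)\phi'=\partial_y f(\phi)=O(e^{-3|y|})$, the first value of $\delta b$ is
\[
 \frac2m\int_\R\Ree\tilde\phi\ \partial_yf(\phi)\,dy+O(e^{-4a})
 =\frac{2A}{m}e^{-2a}\int_\R e^{-y}f(\phi)\,dy+O(\rho\ip{a}e^{-2a}).
\]
The main term equals $\kappa e^{-2a}$, and \eqref{force} follows.
\end{proof}

\subsection{The trajectory}
Fix $n$ and the functions of Proposition \ref{profile}. From now on we write
\[
 \ell=\ln\frac1v,\qquad s=s(t)=vt-\ell .
\]
The collision will take place when $s$ is of order one.

\begin{lemma}\label{traj}
For small $v$, the system \eqref{flow} has a solution on $\R$ such that
\[
 |p|\lesssim v,\qquad \ell+\tfrac34|s|-C\le a\lesssim\ell+|s|,\qquad p<0\ \text{ for } s\le-\ell,
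\]
and such that $a-vt$, $p-\frac v2$ and $\theta-(1+\frac{v^2}4)t$ decay exponentially as $t\to+\infty$.
\end{lemma}
\begin{proof}
Write $a=\ell+Z(s)$, so that $p=vZ'/2$. By \eqref{force}, the equation for $Z$ has the form
\[
 Z''=2\kappa e^{-2Z}+O\big(v^{1/2}(|Z'|+e^{-Z})e^{-3Z/2}\big).
\]
Without the last term, it is solved by $Z_0=\ln(e^s+\frac\kappa2e^{-s})=|s|+O(1)$. Let $Y=Z-Z_0$, and take $Y=Y'=0$ at some time $s_0$. As long as $|Y|\le\ip s/4$ and $|Y'|\le1/2$, we have $(a,p)\in\Omega$ and
\[
 |Y''|\lesssim e^{-|s|}(|Y|+v^{1/2}).
\]
For $s\le s_0$, integrating twice and using $\sigma-s\le\ip s\ip\sigma$ gives
\[
 \frac{|Y(s)|}{\ip s}\lesssim\int_s^{s_0}\ip{\sigma}^2e^{-|\sigma|}\Big(\frac{|Y(\sigma)|}{\ip\sigma}+v^{1/2}\Big)\,d\sigma .
\]
Gronwall's lemma yields $|Y|\lesssim v^{1/2}\ip s$. Hence $|Y''|\lesssim v^{1/2}\ip se^{-|s|}$ and $|Y'|\lesssim v^{1/2}$. These bounds therefore hold for all $s\le s_0$, and in addition $|Y|+|Y'|\lesssim e^{-s/2}$ for $0\le s\le s_0$. By Ascoli's theorem, a sequence of these solutions with $s_0\to+\infty$ converges to a solution on $\R$ with the same bounds. This gives the claims about $a$ and $p$. We obtain $\theta$ by integrating $\dot\theta-1-v^2/4$ from $+\infty$.
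\end{proof}

Along this trajectory, $\norm{W(t)-S_v(t)+S_{-v}(t)}$ decays exponentially as $t\to+\infty$. Define
\[
 \mu(t)=\frac{v\sqrt\ell}{\ip s}.
\]
Since $\rho\lesssim v$ and $e^{-a}\lesssim ve^{-3|s|/4}$, Proposition \ref{profile} gives
\begin{gather}
 \norm{Q-\phi}+|\lambda|+|b|+\ip ae^{-2a}\lesssim\ell v^2e^{-|s|}\lesssim\mu^2,\qquad \frac{|p|}{a}+\frac{|\dot\mu|}{\mu}\lesssim\mu,\label{small}\\
 \norm{x^l\partial_x^j(R_+-R_-)}\lesssim v^{n+1}e^{-|s|}\qquad(l,j\ge0).\label{residual}
\end{gather}

\section{Energy estimate}\label{energy}

\subsection{The linearized equation}
Let $t_*$ be the time at which $s=-\ell^2$, and set
\[
 \cV=f'(\phi_+)+f'(\phi_-),\qquad \cL=-\partial_x^2+1+p^2-\cV .
\]
No parity is assumed in the next lemma.

\begin{lemma}\label{linear}
Fix $K,c>0$, and let $v$ be small. Let $t_*\le t_0\le T$ and $\varepsilon\ge0$. Suppose that $z,g\in C([t_0,T],H^1)$ satisfy
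\[
 iz_t=\cL z+g,\qquad \norm{g}\le K\mu^2\norm z+\varepsilon e^{-2cs^+}.
\]
Then, for $t_0\le t\le T$,
\[
 \norm{z(t)}\le v^{-3}\varepsilon e^{-cs^+}+v^{-2}\ip{s(T)}^{\ell}\norm{z(T)} .
\]
\end{lemma}
\begin{proof}
The identities below are obtained for smooth data and extended by density.

\textbf{Step 1.} (Neutral directions.) Let $\xi\in\Xi$. By \eqref{chain},
\[
 (i\partial_t-\cL)\xi_\pm=-(L\xi)_\pm-b(y\xi)_\pm+f'(\phi_\mp)\xi_\pm .
\]
The last two terms are $O(\mu^2)$ in $L^2$, by \eqref{small}. Hence
\[
 \frac{d}{dt}\ip{z,i\xi_\pm}=-\ip{z,(L\xi)_\pm}+O(\mu^2\norm z+\norm g).
\]
Let $\alpha\in\R^4$ collect the numbers $\ip{z,i\xi_\pm}$ for $\xi=i\phi,\phi'$. Let $\beta\in\R^4$ collect them for $\xi=\partial_\omega\phi,iy\phi$. By \eqref{kernel},
\begin{equation}\label{neutral}
 |\dot\alpha|\lesssim\mu^2\norm z+\norm g,\qquad |\dot\beta|\lesssim|\alpha|+\mu^2\norm z+\norm g .
\end{equation}

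\textbf{Step 2.} (Coercivity.) Choose smooth real functions $\chi^\pm$ of $x/a$ such that $(\chi^+)^2+(\chi^-)^2=1$ and $\chi^\pm=1$ for $\pm x\ge a/2$. Put $\chi=(\chi^+)^2-(\chi^-)^2$ and
\[
 J=\I\int_\R\chi\,\bar zz_x\,dx,\qquad \cE=\ip{\cL z,z}-2pJ .
\]
Define $h^\pm$ by $(h^\pm)_\pm=\chi^\pm z$. As $v\to0$, we have $a\to\infty$ and $p\to0$ uniformly in time. Thus
\begin{gather*}
 \cE=\sum_\pm\ip{Lh^\pm,h^\pm}+o(1)\norm z^2,\qquad \sum_\pm\norm{h^\pm}^2=(1+o(1))\norm z^2,\\
 \ip{h^\pm,i\xi}=\ip{z,i\xi_\pm}+o(1)\norm z .
\end{gather*}
By Lemma \ref{one}(i), for a large constant $C_0$, the quantity
\[
 N=\big(\cE+C_0\mu^{-2}|\alpha|^2+C_0|\beta|^2\big)^{1/2}
\]
is well defined and satisfies
\begin{equation}\label{equiv}
 \norm z+\mu^{-1}|\alpha|+|\beta|\lesssim N\lesssim\mu^{-1}\norm z .
\end{equation}

\textbf{Step 3.} (Variation of $\cE$.) The equation for $z$ and integration by parts give
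\begin{align*}
 \frac d{dt}\ip{\cL z,z}&=2pb\norm z_{L^2}^2-\ip{\cV_tz,z}+2\ip{\cL z,-ig},\\
 \dot J&=\I\int_\R\chi_t\bar zz_x\,dx+\ip{\cL z+g,\,2\chi z_x+\chi_xz},\\
 \ip{\cL z,\,2\chi z_x+\chi_xz}&=\int_\R2\chi_x|z_x|^2-\tfrac12\chi_{xxx}|z|^2\,dx+\ip{\chi\cV_xz,z}.
\end{align*}
The derivatives of $\chi$ that appear here are $O(1/a)$. Therefore
\[
 \dot\cE=-\ip{(\cV_t+2p\chi\cV_x)z,z}+O\big((|b|+|p|/a)\norm z^2+\norm g\norm z\big).
\]
Since $\partial_t\phi_\pm=\mp2p\,\partial_x\phi_\pm+ib(y\phi)_\pm$, we have in $L^\infty$
\[
 \cV_t+2p\chi\cV_x=2p\sum_\pm(\chi\mp1)\,\partial_x\big[f'(\phi_\pm)\big]+O(|b|)=O(|p|e^{-a}+|b|).
\]
With \eqref{small}, this proves
\begin{equation}\label{dE}
 |\dot\cE|\lesssim\mu\norm z^2+\norm g\norm z .
\end{equation}

\textbf{Step 4.} (Conclusion.) From \eqref{neutral}, \eqref{equiv}, \eqref{dE} and $|\dot\mu|\lesssim\mu^2$, we get
\[
 \Big|\frac d{dt}N^2\Big|\lesssim\mu N^2+\mu^{-1}\varepsilon e^{-2cs^+}N .
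\]
Let $\Gamma(\tau)=\mu(\tau)^{-1}\exp\big(C\int_{t_*}^\tau\mu\,dt\big)$. By Gronwall's lemma and \eqref{equiv},
\[
 \norm{z(t)}\lesssim\Gamma(T)\norm{z(T)}+\varepsilon\int_t^T\Gamma(\tau)e^{-2cs(\tau)^+}d\tau .
\]
For $\sigma=s(\tau)\ge-\ell^2$, the definition of $\mu$ gives
\[
 \Gamma(\tau)\le v^{-1}(1+\ell^2)^{C\sqrt\ell}\ip\sigma^{C\sqrt\ell+1}
 \le v^{-1}e^{O(\sqrt\ell\ln\ell)}\min\big(\ip\sigma^\ell,e^{c\sigma^+}\big).
\]
Finally, $e^{O(\sqrt\ell\ln\ell)}\le v^{-1/2}$ and $\int_t^\infty e^{-cs(\tau)^+}d\tau\lesssim v^{-1}\ell^2e^{-cs^+}$. The lemma follows.
\end{proof}

\subsection{The pure two-soliton}

\begin{proposition}\label{exact}
Let $n\ge6$, and let $v$ be small. There is exactly one solution $u$ of \eqref{NLS} satisfying \eqref{pure} for some $c>0$. It is odd and defined on $[t_*,\infty)$, where
\[
 \norm{u-W}\le v^{n-3},\qquad \norm{x^l(u-W)}\le1\quad\text{for }\ 0\le 8l\le n-6 .
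\]
\end{proposition}
\begin{proof}
Put $w=Q_+-Q_-$. By \eqref{error}, the function $e^{i\theta}(w+z)$ solves \eqref{NLS} if and only if
\begin{equation}\label{zeq}
 iz_t=\cL z+(\lambda+\cV)z-\big[f(w+z)-f(w)\big]-(R_+-R_-).
\end{equation}
Every monomial of $f'(\phi_+-\phi_-)-\cV$ involves both $\phi_+$ and $\phi_-$, and $\norm{\phi_+\phi_-}\lesssim\ip ae^{-2a}$. Since $H^1$ is an algebra, \eqref{small} gives
\begin{equation}\label{lip}
 \norm{(\lambda+\cV-f'(w+z))h}\lesssim\mu^2\norm h\qquad\text{if }\norm z\le\mu^2 .
\end{equation}

\textbf{Step 1.} (Uniform bounds.) Let $u_T=e^{i\theta}(w+z)$ be the solution with $u_T(T)=W(T)$. It is odd and takes values in the Schwartz class. Go backward from $T$. As long as $t\ge t_*$ and $\norm z\le\mu^2$, estimates \eqref{residual} and \eqref{lip} and the mean value formula allow us to apply Lemma \ref{linear} with $\varepsilon=v^n$ and $c=1/2$. We obtain
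\begin{equation}\label{zbound}
 \norm{z}\le v^{n-3}e^{-s^+/2}\le\mu^2/2 .
\end{equation}
By continuity, $u_T$ exists and satisfies \eqref{zbound} on $[t_*,T]$.

\textbf{Step 2.} (Weights.) Set $z_{l,j}=x^l\partial_x^jz$. We show, by induction on $I=2l+j$, that
\begin{equation}\label{weights}
 \norm{z_{l,j}}\le v^{n-3-4I}\exp(-2^{-I-1}s^+)\qquad\text{on }[t_*,T],\ \text{ if }4I\le n-6 .
\end{equation}
The case $I=0$ is \eqref{zbound}. For $I\ge1$, apply $x^l\partial_x^j$ to the equation \eqref{zeq}. The commutator with $\partial_x^2$ produces multiples of $z_{l-1,j+1}$ and $z_{l-2,j}$, which have smaller index.

If $j=0$, the nonlinear term is $\int_0^1f'(w+\tau z)z_{l,0}\,d\tau$. If $j\ge1$, it is $f'(w+z)z_{l,j}$ plus a sum of products. Up to conjugation, each product consists of one factor $z_{l,j'}$ with $j'<j$ and of other factors that are derivatives of $w$, or derivatives of $z$ of order less than $j$. These other factors are bounded in $H^1$, by the induction hypothesis.

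Consequently $i\partial_tz_{l,j}=\cL z_{l,j}+g$, where, by \eqref{lip} and \eqref{residual},
\[
 \norm g\le K\mu^2\norm{z_{l,j}}+v^{n-4I}\exp(-2^{-I}s^+).
\]
Since $z_{l,j}(T)=0$, Lemma \ref{linear} gives \eqref{weights}.

\textbf{Step 3.} (Existence and uniqueness.) Let $e^{i\theta}(w+z_1)$ and $e^{i\theta}(w+z_2)$ be two solutions with $\norm{z_1},\norm{z_2}\le\mu^2$ on $[t,T]$, where $t\ge t_*$. Subtract their equations and use \eqref{lip}. Lemma \ref{linear} with $\varepsilon=0$ gives
\begin{equation}\label{diff}
 \norm{z_1(t)-z_2(t)}\le v^{-2}\ip{s(T)}^\ell\norm{z_1(T)-z_2(T)} .
\end{equation}
Together with \eqref{zbound}, this shows that $u_T$ converges in $C_{\rm loc}([t_*,\infty),H^1)$ as $T\to\infty$. The limit $u$ is an odd solution that satisfies \eqref{zbound} and \eqref{weights}. In particular it satisfies \eqref{pure} and the stated bounds.

Any solution satisfying \eqref{pure} approaches $W$ exponentially, so it is within $\mu^2$ of $W$ for large $t$. Letting $T\to\infty$ in \eqref{diff} shows that it coincides with $u$.
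\end{proof}

By uniqueness, the solution $u$ does not depend on $n$.

\section{Orbital stability of two solitary waves}\label{orbital}

If $u\in H^1$ is odd, then $U=\mathbf 1_{\{x>0\}}u$ belongs to $H^1(\R)$ and has half the mass and half the energy of $u$. We write $\check g(x)=g(-x)$, so that $u=U-\check U$, and we set
\[
 \Phi=\Phi_{\gamma,\zeta}=e^{i(\gamma-vx/2)}\phi(x-\zeta).
\]

\begin{proposition}\label{stab}
Let $0<v\le1$, and let $\varepsilon>0$ be sufficiently small, independently of $v$. Let $u$ be an odd $H^1$ solution with $\norm u_{L^2}^2=2m$ and $d(e^{ivx/2}U(t_1))\le\varepsilon$. Then $u$ exists for all $t\le t_1$, and there are $C^1$ functions $\gamma,\zeta$ on $(-\infty,t_1]$ such that
\[
 \norm{u-\Phi_{\gamma,\zeta}+\check\Phi_{\gamma,\zeta}}+\Big|\dot\gamma-1+\frac{v^2}4\Big|+|\dot\zeta+v|\lesssim\varepsilon .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} (Monotonicity.) Let $P(t)=\I\int_0^\infty\bar uu_x\,dx$. For odd $H^2$ solutions, $u(t,0)=0$ gives
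\[
 \dot P=2\I\int_0^\infty\bar u_tu_x\,dx=-\int_0^\infty\partial_x\big(|u_x|^2+F(|u|^2)\big)\,dx=|u_x(t,0)|^2 .
\]
By approximation, $P$ is nondecreasing for every odd $H^1$ solution. The function $h=e^{ivx/2}U$ has mass $m$, and its energy
\[
 E(h(t))=\frac12E(u)+\frac v2P(t)+\frac{mv^2}8
\]
is also nondecreasing. For $t\le t_1$, as long as $d(h(t))$ is small, Lemma \ref{one}(ii) gives
\[
 d(h(t))^2\lesssim E(h(t))-E(\phi)\le E(h(t_1))-E(\phi)\lesssim\varepsilon^2 .
\]
By continuity, the solution exists and this bound holds for all $t\le t_1$.

Thus, at each such time, $\norm{U-\Phi_{\gamma,\zeta}}\lesssim\varepsilon$ for some $(\gamma,\zeta)$, which is determined up to $O(\varepsilon)$ in $(\R/2\pi\mathbb Z)\times\R$. It follows that $\norm{u-\Phi+\check\Phi}\lesssim\varepsilon$. Since $U$ vanishes for $x<0$, we also have $e^{-\zeta}\lesssim\varepsilon$. Hence all overlaps between $\Phi$, $\check\Phi$ and their derivatives are $O(\varepsilon)$.

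\textbf{Step 2.} (The parameters.) Consider the equations
\begin{equation}\label{orth}
 \ip{u(t),\partial_\gamma\Phi}=\ip{u(t),\partial_\zeta\Phi}=0 .
\end{equation}
At the parameters of Step 1, the left sides are $O(\varepsilon)$. Their Jacobian in $(\gamma,\zeta)$ is $-B+O(\varepsilon)$, where $B=\operatorname{diag}(m,\norm{\phi'}_{L^2}^2)$ is the Gram matrix of $\partial_\gamma\Phi,\partial_\zeta\Phi$. So \eqref{orth} has a locally unique solution within $O(\varepsilon)$ of those parameters. Since $u$ is $C^1$ with values in $H^{-1}$, the implicit function theorem shows that these solutions form $C^1$ functions $\gamma(t),\zeta(t)$.

The equation for $\phi$ gives
\[
 i(\Phi_{xx}+f(\Phi))=\Psi:=\Big(1-\frac{v^2}4\Big)\partial_\gamma\Phi-v\,\partial_\zeta\Phi .
\]
Therefore $u_t=\Psi-\check\Psi+O(\varepsilon)$ in $H^{-1}$. Differentiating \eqref{orth}, we find
\[
 (B+O(\varepsilon))\begin{pmatrix}\dot\gamma\\ \dot\zeta\end{pmatrix}=B\begin{pmatrix}1-v^2/4\\ -v\end{pmatrix}+O(\varepsilon),
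\]
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Let $u$ be the solution of Proposition \ref{exact}. Letting $t\to+\infty$ in the conservation laws, we get
\begin{equation}\label{cons}
 \norm U_{L^2}^2=m,\qquad E(U)=E(\phi)+\frac{mv^2}8 .
\end{equation}
Take $n=3k+4$ and $t_1=-(4k-1)\ell/v$, so that $s(t_1)=-4k\ell$. At this time, Lemma \ref{traj} gives $p<0$ and $e^{-a}\lesssim v^{3k+1}$. By \eqref{size} and Proposition \ref{exact},
\[
 \norm{U(t_1)-e^{i\theta}e^{ip(x-a)}\phi(x-a)}\lesssim v^{3k+1}.
\]
The soliton in this formula has energy $E(\phi)+mp^2/2$. Comparison with \eqref{cons} gives $|p^2-v^2/4|\lesssim v^{3k+1}$. Since $p<0$, it follows that $|p+v/2|\lesssim v^{3k}$, and so
\[
 d(e^{ivx/2}U(t_1))\lesssim v^{3k}.
\]
Proposition \ref{stab} now shows that $u$ is global and that
\begin{equation}\label{end1}
 \norm{r(t)}+\Big|\dot\gamma-1+\frac{v^2}4\Big|+|\dot\zeta+v|\lesssim v^{3k}\qquad\text{for all }t\le t_1 .
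\end{equation}

It remains to bound the weighted norm. On $[t_*,t_1]$ we have $0<\zeta\lesssim\ell^2$, because $\zeta(t_1)=a(t_1)+O(1)$ and \eqref{end1} holds. Apply Proposition \ref{exact} again, now with $n=16l+6$. Since $a\lesssim\ell^2$ on this interval, we obtain $\norm{\ip x^{2l}u}_{L^2}\lesssim\ell^{4l}$, and hence the same bound for $r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{end2}
 \norm{\ip x^lr(t)}_{L^2}\le\norm{r(t)}_{L^2}^{1/2}\norm{\ip x^{2l}r(t)}_{L^2}^{1/2}\lesssim v^{3k/2}\ell^{2l}\qquad\text{for }t_*\le t\le t_1 .
\end{equation}

The right sides of \eqref{end1} and \eqref{end2} are $o(v^k)$, and this remains true when we undo the rescaling of Section \ref{back}. In the original variables, $t_1$ and $t_*$ become
\[
 -\frac{(4k-1+o(1))|\ln v|}{\sqrt\omega\,v}\qquad\text{and}\qquad-\frac{(1+o(1))|\ln v|^2}{\sqrt\omega\,v}.
\]
For small $v$, the time intervals in \eqref{elastic} and \eqref{weighted} are therefore covered. This proves the theorem for $v_1=0$.

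Finally, the map $u\mapsto e^{-i(v_1x/2+v_1^2t/4)}u(t,x+v_1t)$ preserves \eqref{NLS}, sends $S_{v_1\pm v}$ to $S_{\pm v}$, and is bounded with bounded inverse on $H^1$, uniformly in $t$. The theorem follows for every $v_1$. \qed

\end{document}
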